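\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{microtype}
\usepackage{amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\DeclareMathOperator{\udimm}{\overline{dim}_M}
\DeclareMathOperator{\ldimm}{\underline{dim}_M}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Minkowski dimension and farthest points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a simpler proof of the theorem of Falconer, Fraser, and K\"aenm\"aki that the upper and lower Minkowski dimensions of a compact metric space are the minima of the corresponding dimensions of fully supported measures. Choose a sequence of points, each as far as possible from its predecessors, and give the $n$th point mass $1/(n\log^2(1+n))$. This measure attains both minima.
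\end{abstract}

\maketitle

\section{Introduction}

Frostman's lemma describes the Hausdorff dimension of a compact set through measures that give little mass to every small ball. The Minkowski dimension has a description through measures that give \emph{enough} mass to every small ball. Falconer, Fraser, and K\"aenm\"aki \cite[Theorem 2.1]{FFK} made this precise. They defined upper and lower Minkowski dimensions of measures and proved that, on any compact metric space, minimising these over fully supported measures returns the Minkowski dimensions of the space. Their theorem extends a result of Tricot \cite[Lemma 4]{Tricot} on the upper dimension. The same dimensions of measures govern the speed of the chaos game; see B\'ar\'any, Jurga, and Kolossv\'ary \cite{BJK}.

The substance of the theorem is the existence of a minimiser. The construction in \cite{FFK} is already short, and it is the simplest one that we know of in the literature. It chooses a largest packing at each dyadic scale, normalises the counting measure on its centres, and sums the resulting measures over the scales. The purpose of this article is to show that the decomposition into scales is unnecessary. We choose one sequence of points, always taking a point farthest from those already chosen, and put on it weights that do not depend on the space. A single estimate, valid for every radius, then settles both dimensions. The proof uses no outside result beyond compactness and the convergence of $\sum_n 1/(n\log^2(1+n))$.

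The farthest point rule is classical. It was used for clustering by Gonzalez \cite{Gonzalez} and by Dyer and Frieze \cite{DyerFrieze}, and the packing property that we need is the observation behind their algorithms; see also Pronzato and Zhigljavsky \cite[\S 3.1]{PZ}. Weights of order $1/(n\log^2 n)$ are familiar from universal coding of the integers \cite{Elias}. Our contribution is to combine the two to produce a minimiser. We also give an example showing that the logarithm in the resulting estimate cannot be dropped.

\section{Minkowski dimension}

Throughout, $X$ is a non-empty compact metric space, $B(x,r)$ is the closed ball with centre $x \in X$ and radius $r>0$, and $\delta_x$ is the unit mass at $x$. An \emph{$r$-packing} is a family of pairwise disjoint closed balls of radius $r$. We write $N_r(X)$ for the largest cardinality of an $r$-packing, which is finite by compactness. The \emph{upper and lower Minkowski dimensions} of the space are
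\begin{equation*}
  \udimm(X) = \limsup_{r \downarrow 0} \frac{\log N_r(X)}{-\log r}
  \qquad\text{and}\qquad
  \ldimm(X) = \liminf_{r \downarrow 0} \frac{\log N_r(X)}{-\log r}.
\end{equation*}

For a fully supported finite Borel measure $\nu$ on $X$, consider the condition
\begin{equation} \label{eq:mass}
  \nu(B(x,r)) \ge cr^s \quad \text{for all } x \in X.
\end{equation}
Following \cite{FFK}, $\udimm(\nu)$ is the infimum of those $s \ge 0$ for which, with some $c>0$, condition \eqref{eq:mass} holds for all $0<r<1$. Likewise, $\ldimm(\nu)$ is the infimum of those $s \ge 0$ for which, with some $c>0$, it holds along a sequence of radii tending to zero. Here $\inf\emptyset=\infty$. In the first definition it is enough to check small radii: if \eqref{eq:mass} holds for all $0<r<r_0$, where $r_0<1$, then $\nu(B(x,r)) \ge \nu(B(x,r_0r)) \ge cr_0^sr^s$ for all $0<r<1$.

The following theorem is \cite[Theorem 2.1]{FFK}, with the added statement that the minimisers can be taken to coincide. The dimensions are allowed to be infinite.

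\begin{theorem} \label{thm:main}
  For every non-empty compact metric space $X$,
  \begin{equation*}
    \udimm(X) = \min_\nu \udimm(\nu)
    \qquad\text{and}\qquad
    \ldimm(X) = \min_\nu \ldimm(\nu),
  \end{equation*}
  where $\nu$ ranges over the fully supported finite Borel measures on $X$. One measure attains both minima.
\end{theorem}

\begin{proof}
  Summing \eqref{eq:mass} over an $r$-packing gives $N_r(X) \le c^{-1}\nu(X)r^{-s}$. Hence, as in \cite{FFK}, $\udimm(X) \le \udimm(\nu)$ and $\ldimm(X) \le \ldimm(\nu)$ for every $\nu$. It remains to find a measure satisfying the reverse inequalities.

  Take any $x_1 \in X$ and, using compactness, let $x_{n+1}$ be a point of $X$ as far as possible from $\{x_1,\ldots,x_n\}$, with repetitions allowed. Define a finite Borel measure by
  \begin{equation*}
    \mu = \sum_{n=1}^\infty \frac{\delta_{x_n}}{n\log^2(1+n)}.
  \end{equation*}
  Let $x \in X$, $r>0$, and $N=N_r(X)$. The ball $B(x,2r)$ contains one of $x_1,\ldots,x_N$. Otherwise
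  \begin{equation*}
    \dist(x_{n+1},\{x_1,\ldots,x_n\}) \ge \dist(x,\{x_1,\ldots,x_n\}) > 2r
    \quad\text{for } n=1,\ldots,N,
  \end{equation*}
  and $B(x_1,r),\ldots,B(x_{N+1},r)$ would be an $r$-packing with $N+1$ balls. Since the weights decrease,
  \begin{equation} \label{eq:key}
    \mu(B(x,2r)) \ge \frac{1}{N_r(X)\log^2(1+N_r(X))}.
  \end{equation}
  In particular, $\mu$ is fully supported.

  Let $0<s<t$. If $N_r(X) \le r^{-s}$ and $r$ is small enough in terms of $s$ and $t$, then \eqref{eq:key} gives
  \begin{equation*}
    \mu(B(x,2r)) \ge \frac{r^s}{\log^2(1+r^{-s})} \ge (2r)^t
    \quad\text{for all } x \in X.
  \end{equation*}
  If $s>\udimm(X)$, this applies to all small $r$, so $\udimm(\mu) \le t$. If $s>\ldimm(X)$, it applies along a sequence of radii tending to zero, so $\ldimm(\mu) \le t$. As $s$ and $t$ were arbitrary, $\udimm(\mu) \le \udimm(X)$ and $\ldimm(\mu) \le \ldimm(X)$.
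\end{proof}

For comparison, the minimiser for the upper dimension in \cite{FFK} is $\sum_k k^{-2}\nu_k$, where $\nu_k$ is the uniform probability measure on the centres of a largest $2^{-k}$-packing. Mixtures of this kind also occur as priors in Bayesian statistics; see Ghosal, Ghosh, and Ramamoorthi \cite{GGR}. For the lower dimension, \cite{FFK} builds a second measure from a subsequence of the scales. Their first measure can in fact be shown to serve there too, so the simplification above is not merely that the two cases are treated together. Even after that shortcut, their argument needs a packing and a normalisation for each $k$, a double sum, and a passage between arbitrary and dyadic radii. The farthest point rule replaces all of these, because for every $r$ the first $N_r(X)$ terms of the same sequence are $2r$-dense in $X$.

The loss in \eqref{eq:key} depends only on $N_r(X)$, whereas the factor $k^{-2}$ in the dyadic construction depends on the radius. The proof of \eqref{eq:key} works for any decreasing summable sequence of positive weights $w_n$ and gives $\mu(B(x,2r)) \ge w_{N_r(X)}$. The following example shows that no choice of measure can remove the summability requirement. In particular, the right-hand side of \eqref{eq:key} cannot be replaced by a constant multiple of $1/N_r(X)$.

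\begin{example}
  Let $X = \{0\} \cup \{2^{-n} : n \ge 1\} \subset \R$ and let $(w_n)_{n \ge 1}$ be a decreasing sequence of positive numbers. Suppose that a finite Borel measure $\nu$ on $X$ satisfies $\nu(B(x,2r)) \ge w_{N_r(X)}$ for all $x \in X$ and $r>0$. Put $r_n = 2^{-n-3}$, so that $B(2^{-n},2r_n) = \{2^{-n}\}$. Exactly $n+2$ points of $X$ exceed $r_n$, and every ball of radius $r_n$ centred at one of the other points contains $0$. Thus $N_{r_n}(X) \le n+3$, and
  \begin{equation*}
    \sum_{n=1}^\infty w_{n+3} \le \sum_{n=1}^\infty \nu(\{2^{-n}\}) \le \nu(X) < \infty.
  \end{equation*}
\end{example}

\end{document}
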